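# Interference Channels with Combined Cooperation and Cribbing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user interference channel (IC) in which the encoders crib from each other, rate-limited links join the two encoders, and rate-limited links join the two decoders. For the multiple-antenna Gaussian IC we determine the entire capacity region to within a gap that depends only on the number of antennas. The channel gains, cribbing gains and link capacities are arbitrary, and the cribbing may be noisy or quantized. For the linear deterministic IC with arbitrary matrices we determine the capacity region exactly, even when the decoders also crib. As a consequence, this region is unchanged when the channel is reversed. The converse extracts a four-part rate split from an arbitrary code. The Gaussian coding scheme combines block Markov coding with linear hashes that are constant on the private codebooks.

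## I. Introduction

Encoders can learn about each other's messages over dedicated links [1] or by cribbing, that is, by observing each other's signals [2], [3]. Kopetz, Permuter and Shamai [4] found the capacity region of the multiple access channel (MAC) with both resources. There, both serve to create a common message, and a cribbed bit has the same value as a bit sent over a link. They proposed the IC with combined cooperation and cribbing as an open problem.

Even without cooperation, the capacity region of the general Gaussian IC is known only to within a constant gap [5], [6]. Its linear deterministic counterpart [7] is solved exactly [8]. Results of these two kinds have been obtained for several forms of cooperation, taken one at a time.

- Wang and Tse approximated the region of the single-antenna IC with links between the encoders [9] or between the decoders [10]. The latter result was extended to multiple antennas in [11].
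- Prabhakaran and Viswanath approximated the *sum* capacity of the single-antenna IC in which the encoders [12] or the decoders [13] overhear each other with equal gains.
- For cribbing encoders, Yang and Tuninetti gave a general inner bound [14]. The whole region is known, approximately or exactly, in particular regimes such as those of [15], [16].
- Output feedback was treated in [17], [18].

To our knowledge, no constant-gap region was known for general cribbing gains, even with single antennas and no links. Nor was one known for links at both ends.

In this paper we settle these cases together. Theorem 1 approximates the capacity region of the Gaussian IC with cribbing and links at both ends, for all parameters and any number of antennas. Theorem 2 gives the exact region of the linear deterministic IC with cribbing at both ends. Each region is a linear program in eight variables. Our gap is much larger than the gaps known in special cases, and we have not optimized it.

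Previous converses bound one weighted sum of the rates at a time. We instead read a rate split off an arbitrary code, according to what the other encoder and the other decoder observe. We then show that this split satisfies every constraint of the inner bound. For the Gaussian IC this requires a deterministic form of the channel, which we obtain from the randomized quantizer of [19], [20].

For achievability, the four-part split and its block Markov transmission come from [9], [12], [14]. The power allocation follows [5], [6], and quantizing at the level of the private signal follows [10]. Decoder links raise a further difficulty: a decoder may have to remove its own private codewords from what it forwards before it can decode them. We do this with linear hashes, in the spirit of [21], and we place each private codebook in a single hash class.

Section II presents the Gaussian model, its capacity approximation and the converse. Section III presents the linear deterministic model, special cases and a duality result. Section IV concludes. The remaining proofs are in the appendices.

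## II. The Gaussian IC with Combined Cooperation and Cribbing

### A. Definitions and Main Results

Throughout, $j\in\{1,2\}$ and $k=3-j$. Logarithms are to base 2 unless stated otherwise, and $\lfloor\cdot\rceil$ rounds each coordinate to a nearest integer.

Encoder $j$ sends $X_j\in\mathbb R^{t_j}$, and $X=(X_1,X_2)$. Decoder $j$ receives
$$Y_j=F_{j1}X_1+F_{j2}X_2+N_j=F_jX+N_j .$$
Let $F$ be $F_1$ stacked on $F_2$. Encoder $k$ cribs a signal $Z_j$ with unit delay. We treat two cases:

- Case A (noisy cribbing): $Z_j=G_jX_j+N_j'$.
- Case B (quantized cribbing): $Z_j=\lfloor G_jX_j\rceil$.

All noise coordinates are independent standard Gaussians. Let $t$ be the maximum of $t_1+t_2$ and the numbers of rows of $F_1,F_2,G_1,G_2$. Complex channels are included by separating real and imaginary parts.

**Definition 1.** A code of length $n$ for link capacities $C_{12},C_{21},D_{12},D_{21}$ operates as follows. The messages $M_j\in\{1,\dots,2^{nR_j}\}$ are independent and uniform.

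1. Before transmission, Encoder $j$ sends Encoder $k$ a function $M_{jk}$ of $M_j$ with at most $2^{nC_{jk}}$ values.
2. At time $i$, the input $X_{j,i}$ is a function of $(M_j,M_{kj},Z_k^{i-1})$, subject to $\sum_i\|X_{j,i}\|^2\le nt_j$. Other power levels are absorbed into the matrices.
3. After transmission, the decoders confer in finitely many rounds. Each symbol depends on its sender's channel output and the symbols that sender has received. The tuple $L_{jk}$ of symbols sent by Decoder $j$ has at most $2^{nD_{jk}}$ values.
4. Decoder $j$ estimates $M_j$ from $(Y_j^n,L_{kj})$.

The capacity region $\mathcal C$ is the closure of the set of rate pairs attainable with vanishing average error probability.

We split message $j$ into four *layers*, each with a covariance matrix.

| Layer $\ell$ | Learned by Encoder $k$ | Seen by Decoder $k$ | $K_\ell$ |
|---|---|---|---|
| $a_j$ | yes | yes | $I$ |
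| $b_j$ | yes | no | $(I+F_k^TF_k)^{-1}$ |
| $c_j$ | no | yes | $(I+G_j^TG_j)^{-1}$ |
| $p_j$ | no | no | $(I+G_j^TG_j+F_{kj}^TF_{kj})^{-1}$ |

The first two matrices act on all of $X$. The last two act on $X_j$ and are extended by zeros when needed. Define
$$\mathcal U_j=\{a_j,b_j,c_j,p_j\},\qquad \mathcal L=\mathcal U_1\cup\mathcal U_2,\qquad \mathcal L_j=\mathcal U_j\cup\{a_k,c_k\},$$
$$Q_j=(I+F_{kj}^TF_{kj})^{-1},\qquad \rho(A,K)=\tfrac12\log\det(I+AKA^T).$$
For a set $\mathcal S$ of layers, write $K_{\mathcal S}=\sum_{\ell\in\mathcal S}K_\ell$ and $r(\mathcal S)=\sum_{\ell\in\mathcal S}r(\ell)$.

Let $\mathcal R$ consist of the pairs $(r(\mathcal U_1),r(\mathcal U_2))$ with $r:\mathcal L\to[0,\infty)$ satisfying, for $j=1,2$,
$$r(a_j)+r(b_j)\le\rho(G_j,I)+C_{jk},\tag{1}$$
$$r(b_j)\le\rho(G_j,Q_j)+C_{jk},\tag{2}$$
$$r(\mathcal S)\le\rho(F_j,K_{\mathcal S})+D_{kj}\quad\text{for all }\mathcal S\subseteq\mathcal L_j,\tag{3}$$
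$$r(\mathcal S)\le\rho(F,K_{\mathcal S})\quad\text{for all }\mathcal S\subseteq\mathcal L.\tag{4}$$

**Theorem 1** *(Capacity Region of the Gaussian IC with Combined Cooperation and Cribbing, to Within a Constant).* In Cases A and B, for all matrices and all link capacities:

1. If $(R_1,R_2)\in\mathcal C$, then $((R_1-40t)^+,(R_2-40t)^+)\in\mathcal R$.
2. If $(R_1,R_2)\in\mathcal R$, then $((R_1-108t)^+,(R_2-108t)^+)\in\mathcal C$.

In (1), cribbing and cooperation add, as they do for the MAC. In (2), the whole link counts, but cribbing counts only to the extent that it resolves directions hidden from the unintended decoder.

### B. Proof of Theorem 1

#### 1) Converse

Fix a sequence of codes with vanishing error probability, and write $M=(M_1,M_2)$.

*A deterministic form of the channel.* Let $\Lambda$ be twice the length of a standard Gaussian vector in $\mathbb R^3$, and let $\Xi$ be independent and uniform on $[0,1]$. For every fixed real $u$, the difference
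$$\Lambda\big(\lfloor u/\Lambda+\Xi\rceil-\Xi\big)-u$$
is uniform on $[-\Lambda/2,\Lambda/2]$ given $\Lambda$. It is therefore standard Gaussian, because a coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$. Moreover, $\mathbb E\Lambda^2=12$ and $\mathbb E\log\Lambda\ge-\frac12\log\mathbb E\Lambda^{-2}=1$.

Generate each noisy output coordinate at each time by applying this quantizer to its noiseless value, with a fresh pair $(\Lambda,\Xi)$. By causality, the joint law of messages and signals is unchanged. For the quantized coordinates of Case B, take $\Lambda=1$ and $\Xi=0$.

Let $\Theta$ collect all these pairs. It is independent of $M$, and given $\Theta$ every signal is a function of $M$. Each output coordinate lies in a known translate of $\Lambda\mathbb Z$, and its deviation from the noiseless value has second moment at most 1. **All discrete entropies and mutual informations in this converse are conditioned on $\Theta$.**

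In the next two lemmas, $X'$ is $X$ or $X_j$, and $T_i=X_i'+\Gamma_i$. The vectors $\Gamma_i$ are i.i.d. $\mathcal N(0,K)$ and independent of $(M,\Theta)$.

**Lemma 1.** Let $O_i=AX_i'+E_i$ consist of $d$ output coordinates at time $i$. For every $K\succeq0$,
$$H(O_i|T_i)\le\rho(A,K)+3d .$$

*Proof.* Given $\Theta$, let $U$ be an independent vector, uniform on the centered cell of the lattice containing $O_i$. Summing over the $d$ coordinates,
$$H(O_i|T_i)=h(O_i+U|T_i,\Theta)-\sum\mathbb E\log\Lambda\le h(E_i+U-A\Gamma_i).$$
The three summands in the last term are uncorrelated. After multiplication by $(I+AKA^T)^{-1/2}$, each has mean squared norm at most $d$. The last entropy is thus at most $\rho(A,K)+\frac d2\log(6\pi e)$, and $6\pi e<64$. ∎

**Lemma 2.** Let $O_i=AX_i'+E_i$ be a function of $(M,\Theta)$ with $\mathbb E\|E_i\|^2\le2t$, and let $K=(I+A^TA)^{-1}$. Let $\Omega$ and $\Omega_i$ be functions of $(M,\Theta)$ that determine $O^n$ and $O_i$, respectively. Then
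$$I(M;T^n|\Omega)\le nt,\qquad \sum_i I(M;T_i|\Omega_i)\le nt .$$

*Proof.* Both quantities are at most $\sum_i[h(T_i|O_i)-h(\Gamma_i)]$. We have
$$K^{-1/2}(T_i-KA^TO_i)=K^{1/2}(X_i'-A^TE_i)+K^{-1/2}\Gamma_i .$$
The matrix $K^{1/2}[\,I\ \ {-A^T}]$ has orthonormal rows. Hence the first term on the right has mean squared norm at most $\lambda_i=\mathbb E\|X_i'\|^2+\mathbb E\|E_i\|^2$. The second term is an independent standard Gaussian vector of dimension at most $t$. It follows that
$$h(T_i|O_i)-h(\Gamma_i)\le\tfrac t2\log(1+\lambda_i/t).$$
The average of the $\lambda_i$ is at most $3t$, so Jensen's inequality gives the claim. ∎

*The rate split.* Let $V_k=(M_{jk},Z_j^n)$ and $W_k=(L_{jk},Y_k^n)$ be everything received by Encoder $k$ and Decoder $k$, respectively. Define
$$
\begin{aligned}
nr(a_j)&=I(V_k;W_k|M_k), & nr(b_j)&=H(V_k|W_k,M_k),\\
nr(c_j)&=H(W_k|V_k,M_k), & nr(p_j)&=H(M_j|V_k,W_k,M_k).
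\end{aligned}\tag{5}
$$
These four numbers are nonnegative and sum to $H(M_j|M_k)=nR_j$.

**Lemma 3.** For $\mathcal S\subseteq\mathcal L$, let $T_i=X_i+\Gamma_i$ with $K=K_{\mathcal S}$. Then
$$H(M_j|M_k,T^n)\ge n\,[\,r(\mathcal S\cap\mathcal U_j)-2t\,],\tag{6}$$
$$H(W_k|M_k,T^n)\ge n\,[\,r(\mathcal S\cap\{a_j,c_j\})-t\,].\tag{7}$$

*Proof.* Condition on $M_k$ throughout. Set
$$\Omega_{a_j}=\text{constant},\quad\Omega_{b_j}=W_k,\quad\Omega_{c_j}=V_k,\quad\Omega_{p_j}=(V_k,W_k).$$
We first show that
$$I(M_j;T^n|\Omega_\ell)\le nt\qquad\text{for }\ell\in\mathcal S\cap\mathcal U_j.\tag{8}$$
Since $K_{\mathcal S}\succeq K_\ell$, data processing lets us replace $K_{\mathcal S}$ by $K_\ell$. For $a_j$, apply Lemma 2 with $X'=X$ and $A=0$. For $b_j$, apply it with $X'=X$ and $O=Y_k$. For $c_j$ and $p_j$, the conditioning determines $X_k^n$. We then take $X'=X_j$, with $O=Z_j$ and $O=(Z_j,Y_k-F_{kk}X_k)$, respectively.

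By (8), $H(M_j|T^n)\ge H(M_j|\Omega_\ell)-nt$. By (5), the values of $H(M_j|\Omega_\ell)/n$ for $\ell=a_j,b_j,c_j,p_j$ are
$$r(\mathcal U_j),\qquad r(b_j)+r(p_j),\qquad r(c_j)+r(p_j),\qquad r(p_j).$$
This proves (6) unless $\mathcal S$ contains $b_j$ and $c_j$ but not $a_j$. In that case,
$$
\begin{aligned}
I(M_j;T^n)&=I(V_k;T^n)+I(M_j;T^n|V_k)\\
&\le I(V_k;W_k)+I(M_j;T^n|W_k)+I(M_j;T^n|V_k)\\
&\le n\,[\,r(a_j)+2t\,],
\end{aligned}
$$
where the first two steps use that $V_k$ is a function of $M_j$. Hence (6) holds here too.

For (7), note that (8) gives $H(W_k|T^n)\ge H(W_k|\Omega_\ell)-nt$. Use $\ell=a_j$ if $a_j\in\mathcal S$, and otherwise $\ell=c_j$ if $c_j\in\mathcal S$. If neither is in $\mathcal S$, (7) is trivial. ∎

*The cribbing constraints.* Let $\Omega_i=(M_k,M_{jk},W_k,Z_j^{i-1})$, and let $T_i=X_{j,i}+\Gamma_i$ with $K=Q_j$. Then
$$
\begin{aligned}
nr(b_j)&\le nC_{jk}+\sum_iH(Z_{j,i}|\Omega_i)\\
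&\overset{(a)}\le nC_{jk}+\sum_i\big[H(Z_{j,i}|T_i)+I(M;T_i|\Omega_i)\big]\\
&\overset{(b)}\le n\,[\,C_{jk}+\rho(G_j,Q_j)+4t\,].
\end{aligned}
$$
Step (a) holds because $Z_{j,i}$ is a function of $M$. Step (b) uses Lemmas 1 and 2, since $\Omega_i$ determines $Y_{k,i}-F_{kk}X_{k,i}$.

Apply the same argument to $H(V_k|M_k)$, with constant $\Omega_i$ and $K=I$. It gives
$$r(a_j)+r(b_j)\le C_{jk}+\rho(G_j,I)+4t .$$

*The decoding constraints.* Let $\mathcal S\subseteq\mathcal L_j$ and take $T^n$ as in Lemma 3. Then
$$
\begin{aligned}
n\,[\,\rho(F_j,K_{\mathcal S})+3t+D_{kj}\,]&\overset{(a)}\ge H(W_j|T^n)\\
&\overset{(b)}\ge H(M_j|M_k,T^n)+H(W_j|M_j,T^n)-o(n)\\
&\overset{(c)}\ge n\,[\,r(\mathcal S)-3t\,]-o(n).
\end{aligned}
$$
Step (a) uses Lemma 1. Step (b) uses Fano's inequality, the chain rule and the fact that conditioning reduces entropy. Step (c) uses (6) for user $j$ and (7) for user $k$.

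The pair $(Y_1^n,Y_2^n)$ determines the decoders' conference. Hence, for $\mathcal S\subseteq\mathcal L$,
$$
\begin{aligned}
n\,[\,\rho(F,K_{\mathcal S})+6t\,]&\ge H(Y_1^n,Y_2^n|T^n)\\
&\ge H(M_1|M_2,T^n)+H(M_2|M_1,T^n)-o(n)\\
&\ge n\,[\,r(\mathcal S)-4t\,]-o(n).
\end{aligned}
$$

Along a subsequence, $r$ converges to a vector that satisfies (1)–(4) with $10t$ added to each right-hand side. The vector $(r(\ell)-10t)^+$ then satisfies (1)–(4), since every sum that remains positive has dropped by at least $10t$. Each user loses at most $40t$. As $\mathcal R$ is closed under decreasing the rates, part 1 follows. ∎

#### 2) Achievability

Each encoder conveys its layers $a_j,b_j$ to the other encoder one block ahead. Both encoders then send these layers jointly. The decoders work backwards, and Decoder $j$ decodes the layers in $\mathcal L_j$. It is helped by a hash of $Y_k$ to which the undecoded layers $b_k,p_k$ contribute only known constants and noise-level terms. Appendix A gives the complete proof.

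## III. The Linear Deterministic IC with Cribbing at Both Ends

### A. Definitions and Main Results

All vectors and matrices are now over a finite field $\mathbb F_q$, and logarithms are to base $q$. Encoder $j$ sends $X_{j,i}$, a function of $(M_j,Z_k^{i-1})$. Decoder $j$ also transmits a signal $S_{j,i}$, a function of $Y_j^{i-1}$, and it estimates $M_j$ from $Y_j^n$. The channel is
$$Z_j=G_jX_j,\qquad Y_j=F_jX+E_jS_k .$$

Links used during the transmission need no separate notation. An encoder link is an input coordinate seen only by $G_j$. A decoder link is an output coordinate reached only by $E_j$. Grouping channel uses gives rational link capacities.

Let $\omega_j=\operatorname{rank}E_j$. After a change of basis, we may assume
$$Y_j=(F_j'X,\ F_j''X+S_k),\qquad S_k\in\mathbb F_q^{\omega_j}.$$
Regard subspaces of the input space of Encoder $j$ as subspaces of the joint input space, and define
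$$\mathcal K_{a_j}=\mathbb F_q^{t_1+t_2},\quad \mathcal K_{b_j}=\ker F_k',\quad \mathcal K_{c_j}=\ker G_j,\quad \mathcal K_{p_j}=\ker G_j\cap\ker F_{kj}' .$$
Put $\mathcal K_{\mathcal S}=\sum_{\ell\in\mathcal S}\mathcal K_\ell$ and $\pi_j=\dim F_j(\ker G_j\cap\ker F_{kj})$.

Let $\mathcal R_{\rm lin}$ consist of the pairs $(r(\mathcal U_1),r(\mathcal U_2))$ with $r\ge0$ satisfying, for $j=1,2$,
$$r(a_j)+r(b_j)\le\operatorname{rank}G_j,\qquad r(b_j)\le\dim G_j(\ker F_{kj}'),\tag{9}$$
$$r(\mathcal S)\le\dim F_j'\mathcal K_{\mathcal S}+\omega_j\quad\text{for all }\mathcal S\subseteq\mathcal L_j,\tag{10}$$
$$r(\mathcal S)\le\dim F\mathcal K_{\mathcal S}\quad\text{for all }\mathcal S\subseteq\mathcal L,\tag{11}$$
$$r(p_j)\le\pi_j,\tag{12}$$
$$r(b_j)+r(p_j)\le\min\{\pi_j+\dim G_j(\ker F_{kj}),\ \dim F_j(\ker F_k)\}.\tag{13}$$

**Theorem 2** *(Capacity Region of the Linear Deterministic IC with Cribbing at Both Ends).* The capacity region is $\mathcal R_{\rm lin}$. Zero-error linear codes approach every point of it.

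The proof is in Appendix B. We examine two special cases.

*Case 1: Output feedback.* Let $\omega_1=\omega_2=0$. Since an encoder can subtract its own signal, feedback of $Y_k$ to Encoder $k$ amounts to $G_j=F_{kj}$. Then $r(b_j)=r(c_j)=0$, and the region becomes
$$R_j\le\min\{\operatorname{rank}F_j,\ \pi_j+\operatorname{rank}F_{kj}\},\qquad R_1+R_2\le\pi_j+\operatorname{rank}F_k .$$
This agrees with [17].

*Case 2: Cribbing versus links.* Let $Y_1=X_1+X_2$ and $Y_2=X_1-X_2$ over $\mathbb F_3$. With perfect encoder cribbing and no links, only $a_1,a_2$ can have positive rate, so the sum capacity is 1. With links and no cribbing, the sum capacity is
$$1+\min\{1,\ C_{12}+D_{12},\ C_{21}+D_{21}\}.$$
The upper bound follows from (9)–(12). To attain it, take $R_1=R_2$, $r(b_j)=\min\{C_{jk},R_j\}$ and $r(c_j)=R_j-r(b_j)$.

Thus unit links between the encoders double the sum capacity, while cribbing at the same rate gains nothing. Also, an encoder link in one direction and a decoder link in the other can double the sum capacity, although neither increases it alone.

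### B. Duality

The *reverse* channel exchanges the encoders and the decoders. Its channel matrix is $F^T$, its encoder cribbing matrices are $E_j^T$, and its decoder cribbing matrices are $G_j^T$.

**Corollary 1.** A linear deterministic IC with cribbing at both ends has the same capacity region as its reverse.

*Proof.* In the codes of Appendix B, every node applies a linear time-invariant filter, and the transfer matrix from messages to estimates is a delayed identity. Transposing all channel matrices and filters preserves strict causality and transposes this transfer matrix, as in [22]. The result is a code of the same rates for the reverse channel. Theorem 2, applied to each of the two channels, gives both inclusions. ∎

This extends the reciprocity observed for scalar sum capacities in [12], [13] and for one-sided links in [9].

## IV. Conclusions and Future Work

For Gaussian and linear deterministic ICs, four layers per message account for the benefit of cooperation and cribbing. The layers record whether the other encoder learns a bit and whether the other decoder sees it. The second distinction has no counterpart in the MAC, and it explains why the two resources are no longer interchangeable.

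Theorem 1 does not cover cribbing decoders or correlated noises. Neither theorem covers coded transmissions from the decoders back to the encoders. These settings, and a smaller gap, remain to be studied.

## Appendix A: Achievability for Theorem 1

Fix $r$ satisfying (1)–(4). We achieve the layer rates $s(\ell)=(r(\ell)-27t)^+$, which proves part 2.

By definition, $K_\ell\preceq I$ and $K_{p_j}\preceq Q_j\preceq K_{b_j}$. The last inequality compares the covariance of a standard Gaussian input given $(Y_k,X_k)$ with its covariance given $Y_k$. Also,
$$F_kK_{b_j}F_k^T,\ \ F_kK_{p_j}F_k^T,\ \ F_{kj}Q_jF_{kj}^T,\ \ G_jK_{c_j}G_j^T,\ \ G_jK_{p_j}G_j^T\ \preceq I.\tag{14}$$

Define
$$\alpha_j=\rho(F,K_{p_j}),\qquad\beta_j=\rho(F,K_{b_j}+K_{p_j}),\qquad B_j=(I+F_jK_{p_j}F_j^T)^{-1/2},$$
and the hash rates
$$\mu_j=\min\{\alpha_j-r(p_j),\ \beta_j-r(b_j)-r(p_j)\},\qquad\nu_j=\beta_j-r(b_j)-r(p_j)-\mu_j .$$
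By (4), both rates are nonnegative. If $\nu_j>0$, then $\nu_j=\beta_j-\alpha_j-r(b_j)$. Let $\tilde F_j$ be $F_j$ stacked on $B_kF_k$.

**Lemma 4.** We have
$$\rho(F_j,K_{p_j})\ge\alpha_j-t,\quad\rho(F_j,K_{b_j})\ge\beta_j-2t,\quad\rho(B_jF_j,K_{b_j})\ge\beta_j-\alpha_j-t.\tag{15}$$
For $\mathcal S\subseteq\mathcal L_j$, the number $r(\mathcal S)-3t$ is at most each of
$$\rho(F_j,K_{\mathcal S})+D_{kj},\quad\rho(F_j,K_{\mathcal S})+\mu_k+\nu_k,\quad\rho(\tilde F_j,K_{\mathcal S})+\mu_k,\quad\rho(F,K_{\mathcal S}).\tag{16}$$

*Proof.* Fischer's inequality gives $\rho(F,K)\le\rho(F_j,K)+\rho(F_k,K)$. By (14), the last term is at most $t$ for $K=K_{p_j}$ and for $K=K_{b_j}+K_{p_j}$. Now (15) follows from $K_{b_j}+K_{p_j}\preceq2K_{b_j}$ and
$$\rho(B_jF_j,K_{b_j})=\rho(F_j,K_{b_j}+K_{p_j})-\rho(F_j,K_{p_j}).$$

For (16), take $j=1$. The first and last bounds follow from (3) and (4).

For the second bound, put $\mathcal T=\mathcal S\cup\{b_2,p_2\}$. Since $K_{\mathcal T}\preceq8I$, a Gaussian input of covariance $K_{\mathcal T}$ has conditional covariance at most $8K_{b_2}$ given $Y_1$. The chain rule and (14) give
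$$
\begin{aligned}
\rho(F,K_{\mathcal T})&\le\rho(F_1,K_{\mathcal T})+\rho(F_2,8K_{b_2})\\
&\le\rho(F_1,K_{\mathcal S})+\beta_2+\tfrac t2\log24 .
\end{aligned}
$$
Now apply (4) to $\mathcal T$.

If $\nu_2=0$, the third bound follows from the second. Otherwise $\mu_2=\alpha_2-r(p_2)$. A positive semidefinite matrix with two diagonal blocks is at most twice its block diagonal. With (14), this gives $I+FK_{p_2}F^T\preceq3\operatorname{diag}(I,B_2^{-2})$. Hence
$$\rho(F,K_{\mathcal S}+K_{p_2})\le t\log3+\alpha_2+\rho(\tilde F_1,K_{\mathcal S}).$$
Now apply (4) to $\mathcal S\cup\{p_2\}$. ∎

**Lemma 5.** Let $A$ have $d\ge1$ rows, and let $\xi^n$ be i.i.d. $\mathcal N(0,AKA^T/9)$. For every $y$,
$$\Pr\{\|\xi^n-y\|^2\le9nd\}\le(9\sqrt e)^{nd}\,2^{-n\rho(A,K)}.\tag{17}$$
Next, let $\mathcal S$ contain at most six layers, and let $x_\ell$, $\ell\in\mathcal S$, be independent i.i.d. $\mathcal N(0,K_\ell/9)$ sequences of length $n$. For every sufficiently large prime $q$, and all $n$ and $y$,
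$$\Pr\Big\{\sum_{\ell\in\mathcal S}\lfloor Ax_\ell\rceil\equiv y\!\!\pmod q\Big\}\le2^{n[4d-\rho(A,K_{\mathcal S})]}.\tag{18}$$

*Proof.* By Markov's inequality and a Gaussian integral, the probability in (17) is at most
$$e^{nd/2}\,\mathbb E\,e^{-\|\xi^n-y\|^2/18}\le e^{nd/2}\det(I+AKA^T/81)^{-n/2}.$$
This proves (17).

For (18), independence lets us take $n=1$. Six roundings change each coordinate by at most 3. By (17), every integer value of the sum therefore has probability at most $(9\sqrt e)^d2^{-\rho(A,K_{\mathcal S})}$. Reduction modulo $q$ adds at most the probability that the sum leaves $(-q/2,q/2)^d$, which tends to zero as $q\to\infty$. Finally, $9\sqrt e<16$. ∎

Fix a prime $q$ for which (18) holds for all such $\mathcal S$ and all $A\in\{F_j,B_jF_j,\tilde F_j,F:j=1,2\}$.

*Coding Scheme:* We use $J$ blocks of length $n$. In block $\tau$, layer $\ell$ carries a message $m_\ell(\tau)$ with $\lfloor2^{ns(\ell)}\rfloor$ values. The messages of layers $a_j,b_j$ are fixed for $\tau=1$ and $\tau=J+1$. The resulting rate loss vanishes as $J\to\infty$.

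*Code Design:* The following objects are drawn independently for each block.

Choose uniformly random $\mathbb F_q$-linear maps $\varphi_j,\psi_j$, acting on integer arrays of the size of $Y_j^n$ reduced modulo $q$. Their target spaces have dimensions $\lfloor n\mu_j/\log q\rfloor$ and $\lfloor n\nu_j/\log q\rfloor$. Define the *labels*
$$\sigma_{p_j}(x)=(\varphi_j\lfloor F_jx\rceil,\ 0),\qquad\sigma_{b_j}(x)=(\varphi_j\lfloor F_jx\rceil,\ \psi_j\lfloor B_jF_jx\rceil).$$

Let $P_\ell$ be the law of an i.i.d. $\mathcal N(0,K_\ell/9)$ sequence of length $n$.

- For $\ell=a_j,c_j$, draw the codewords $x_\ell(m)$ independently from $P_\ell$.
- For $\ell=b_j,p_j$, let $\sigma_\ell^*$ be the label of one sample from $P_\ell$. Draw the codewords independently from $P_\ell$ conditioned on having label $\sigma_\ell^*$.
- For the antennas of Encoder $j$, draw i.i.d. Gaussian codebooks $u_j(\cdot)$ and $v_j(\cdot)$ with covariances $I/9$ and $Q_j/9$. They are indexed by the messages of $a_j$ and $b_j$, respectively.
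- Randomly bin the message pairs of $(a_j,b_j)$ into $\lfloor2^{nC_{jk}}\rfloor$ bins. Randomly bin the pairs of values of $(\varphi_j,\psi_j)$ into $\lfloor2^{nD_{jk}}\rfloor$ bins.

Given the hashes, any single codeword of layer $\ell$ still has law $P_\ell$. Hence the transmitted codewords are independent Gaussian sequences, and they are independent of the hashes and the binnings.

*Encoding:* Before transmission, Encoder $j$ sends the bin indices of all its pairs $(m_{a_j}(\tau),m_{b_j}(\tau))$, $2\le\tau\le J$, over its link. In block $\tau$ the joint input is
$$\sum_{\ell\in\mathcal L}x_\ell(m_\ell(\tau))+\sum_{j=1}^2\big[u_j(m_{a_j}(\tau+1))+v_j(m_{b_j}(\tau+1))\big].$$
Each encoder sends its own coordinates of this sum, using its estimates of the other user's layers $a,b$. These coordinates involve eight independent codewords, each of covariance at most $I/9$. If the energy in a block would exceed $nt_j$, the encoder sends zero. This event has vanishing probability.

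*Decoding at the encoders:* After block $\tau<J$, Encoder $k$ subtracts the contributions of $a_1,a_2,b_1,b_2$ from its cribbed signal. In the announced bin for block $\tau+1$, it looks for the unique message pair for which $G_j(u_j+v_j)$ is within distance $3\sqrt{nd}$ of the result. Here $d$ is the number of rows of $G_j$.

*Decoding at the receivers:* The blocks are decoded in the order $J,\dots,1$. In block $\tau$, Decoder $j$ already knows $u_1,u_2,v_j$. Subtracting them leaves
$$\tilde Y_j=F_j\sum_{\ell\in\mathcal L}x_\ell+F_{jk}v_k+N_j .$$
It sends Decoder $k$ the bin index of $(\varphi_j\lfloor\tilde Y_j\rceil,\psi_j\lfloor B_j\tilde Y_j\rceil)$.

Call an integer vector of dimension $m$ *short* if its norm is at most $6\sqrt m$. By comparing volumes, there are at most $(2\pi e\cdot6.5^2)^{m/2}\le2^{5m}$ short vectors.

Decoder 1 accepts a message tuple with codewords $(\hat x_\ell)_{\ell\in\mathcal L_1}$ if there are short vectors $\hat e_0,\hat e_1,\hat e_2$ such that
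$$\sum_{\ell\in\mathcal L_1}\lfloor F_1\hat x_\ell\rceil+\hat e_0=\lfloor\tilde Y_1\rceil\tag{19}$$
and the pair
$$\Big(\varphi_2\big(\textstyle\sum_{\mathcal L_1}\lfloor F_2\hat x_\ell\rceil+\hat e_1\big),\ \psi_2\big(\sum_{\mathcal L_1}\lfloor B_2F_2\hat x_\ell\rceil+\hat e_2\big)\Big)+\sigma^*_{b_2}+\sigma^*_{p_2}\tag{20}$$
lies in the received bin. It outputs the accepted tuple if there is exactly one. Decoder 2 is symmetric.

*Error Analysis:* By the union bound, it suffices to analyze each step with the correct results of the earlier steps supplied. Below, $O(1)$ denotes a factor independent of $n$.

**Encoder errors.** The residual of the true pair is $G_j(x_{c_j}+x_{p_j})$ plus noise or rounding error. By (14), the true pair passes with probability tending to 1.

For a wrong pair, apply (17) to $v_j$ if only the $b_j$ message is wrong, and to $u_j$ otherwise. The expected number of wrong pairs that pass is at most
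$$O(1)\Big[2^{n[s(b_j)-C_{jk}-\rho(G_j,Q_j)+4t]}+2^{n[s(a_j)+s(b_j)-C_{jk}-\rho(G_j,I)+4t]}\Big].$$
The first term is present only if $s(b_j)>0$, and the second only if $s(a_j)>0$. By (1) and (2), each term that is present is at most $2^{-23nt}$.

**The true tuple is accepted.** Consider
$$
\begin{aligned}
e_0&=\lfloor\tilde Y_1\rceil-\textstyle\sum_{\ell\in\mathcal L_1}\lfloor F_1x_\ell\rceil,\\
e_1&=\lfloor\tilde Y_2\rceil-\textstyle\sum_{\ell\in\mathcal L}\lfloor F_2x_\ell\rceil,\\
e_2&=\lfloor B_2\tilde Y_2\rceil-\textstyle\sum_{\ell\ne p_2}\lfloor B_2F_2x_\ell\rceil .
\end{aligned}
$$
By (14) and the definition of $B_2$, each is an i.i.d. Gaussian sequence of covariance at most $\frac43I$ plus at most nine rounding errors. All three are therefore short with probability tending to 1. With $\hat e_i=e_i$, the true tuple satisfies (19). By linearity, (20) is then the pair that Decoder 2 binned.

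**Wrong tuples.** Condition on the transmitted codewords and the noise. Consider the tuples that are wrong exactly on a nonempty set $\mathcal S\subseteq\mathcal L_1$. Every layer of $\mathcal S$ has $s(\ell)>0$, so the number of these tuples is at most
$$2^{n[r(\mathcal S)-27t|\mathcal S|]}.\tag{21}$$

*Step 1: Removing the conditioning on labels.* For $\ell\in\{b_1,p_1\}$, let $N_\ell$ be the size of the label set. The label $\sigma_\ell^*$ has $P_\ell$-probability at least $1/(nN_\ell)$, except on an event of probability at most $1/n$. Count these two events as errors.

Outside them, we may treat the wrong codewords as independent samples from $P_\ell$, provided we multiply by the weight
$$n^2\prod_{\ell\in\mathcal S\cap\{b_1,p_1\}}N_\ell\,\mathbf 1\{\sigma_\ell(\hat x_\ell)=\sigma_\ell(x_\ell)\}.$$
Acceptance at Decoder 1 does not involve $\varphi_1,\psi_1$, so we can average this weight over them. Modulo $q$, put
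$$\Delta_p=\lfloor F_1\hat x_{p_1}\rceil-\lfloor F_1x_{p_1}\rceil,\qquad\Delta_b=\lfloor F_1\hat x_{b_1}\rceil-\lfloor F_1x_{b_1}\rceil,$$
and define $\Delta_b'$ like $\Delta_b$ with $B_1F_1$ in place of $F_1$.

A random linear map sends linearly independent vectors to independent uniform vectors. The averaged weight is thus at most $n^2w_pw_b$, where
$$
\begin{aligned}
w_p&=1+2^{n\mu_1}\mathbf 1\{\Delta_p=0\},\\
w_b&=1+2^{n\nu_1}\mathbf 1\{\nu_1>0,\ \Delta_b'=0\}+2^{n(\mu_1+\nu_1)}\mathbf 1\{\Delta_b\in\mathbb F_q\Delta_p\}.
\end{aligned}
$$
A factor is omitted if its layer is not in $\mathcal S$. By (15), (18) and the definitions of $\mu_1,\nu_1$, the three nonconstant summands have expectations at most
$$2^{n[5t-r(p_1)]},\qquad2^{n[5t-r(b_1)]},\qquad q\,2^{n[6t-r(b_1)-r(p_1)]}.$$
The last two bounds hold conditionally on $\hat x_{p_1}$.

Expand $w_pw_b$ into at most six terms. Each term depends only on the wrong codewords of some set $\mathcal F\subseteq\mathcal S\cap\{b_1,p_1\}$, and its expectation is at most
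$$q\,2^{n[6t|\mathcal F|-r(\mathcal F)]}.\tag{22}$$

*Step 2: The acceptance probability.* Fix one such term and the codewords in $\mathcal F$. Put $\mathcal S'=\mathcal S\setminus\mathcal F$. For fixed $\hat e_0,\hat e_1,\hat e_2$, the pair (20) differs from the true pair by $(\varphi_2d_1,\psi_2d_2)$, where
$$
\begin{aligned}
d_1&=\textstyle\sum_{\mathcal S}\big(\lfloor F_2\hat x_\ell\rceil-\lfloor F_2x_\ell\rceil\big)+\hat e_1-e_1,\\
d_2&=\textstyle\sum_{\mathcal S}\big(\lfloor B_2F_2\hat x_\ell\rceil-\lfloor B_2F_2x_\ell\rceil\big)+\hat e_2-e_2 .
\end{aligned}
$$
Average over $\varphi_2,\psi_2$ and the binning. The pair lies in the received bin with probability at most
$$O(1)\big[2^{-nD_{21}}+2^{-n(\mu_2+\nu_2)}+2^{-n\mu_2}\mathbf 1\{d_2\equiv0\}+\mathbf 1\{d_1\equiv0\}\big].$$
Together with (19), these four terms prescribe $\sum_{\mathcal S'}\lfloor A\hat x_\ell\rceil$ modulo $q$ for $A=F_1,F_1,\tilde F_1,F$, respectively.

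Apply (18) with $d\le2t$, and then (16) to $\mathcal S'$. Each term has expectation at most $O(1)2^{n[11t-r(\mathcal S')]}$. There are at most $2^{15nt}$ choices of the short vectors. The acceptance probability is therefore at most
$$O(1)\,2^{n[26t|\mathcal S'|-r(\mathcal S')]}.\tag{23}$$
This bound is trivially valid when $\mathcal S'$ is empty.

The product of (21), (22), (23) and $n^2$ is $O(n^22^{-nt})$. Summing over the finitely many terms, sets $\mathcal S$, decoders and blocks shows that the average error probability vanishes. Hence a deterministic code with vanishing error exists. ∎

## Appendix B: Proof of Theorem 2

### A. Converse

Define $r$ by (5) with $V_k=Z_j^n$ and $W_k=Y_k^n$. The channel is already deterministic.

Replace each Gaussian vector $\Gamma_i$ by a vector uniform on a subspace $\mathcal K$. Lemmas 1 and 2 then hold without their constants. Indeed, $H(AX_i'|T_i)\le\dim A\mathcal K$. If $\mathcal K=\ker A$, then $T_i$ is uniform on the coset determined by $AX_i'$ and reveals nothing more.

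The view $W_k$ determines $F_k'X_i$ for all $i$. Hence Lemma 3 holds without its constants, with $\mathcal K_{\mathcal S}$ in place of $K_{\mathcal S}$. The argument for the cribbing constraints gives (9).

We also have $H(Y_j^n|T^n)\le n[\dim F_j'\mathcal K_{\mathcal S}+\omega_j]$. By induction on time, $(Y_1^n,Y_2^n)$ is a function of $(FX_i)_{i\le n}$. The two chains for the decoding constraints now give (10) and (11).

It remains to prove (12) and (13). By Fano's inequality,
$$
\begin{aligned}
nr(p_j)&\le\textstyle\sum_iH(Y_{j,i}|Y_j^{i-1},Y_k^n,Z_j^n,M_k)+o(n),\\
n[r(b_j)+r(p_j)]&\le\textstyle\sum_iH(Y_{j,i},Z_{j,i}|Y_j^{i-1},Y_k^n,Z_j^{i-1},M_k)+o(n),\\
n[r(b_j)+r(p_j)]&\le\textstyle\sum_iH(Y_{j,i}|Y_j^{i-1},Y_k^n)+o(n).
\end{aligned}
$$
In every line, the conditioning determines $S_{1,i},S_{2,i}$, and hence $F_kX_i$. In the first two lines it also determines $X_{k,i}$. The summands are thus at most $\pi_j$, $\pi_j+\dim G_j(\ker F_{kj})$ and $\dim F_j(\ker F_k)$, respectively. Passing to a convergent subsequence completes the converse. ∎

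### B. Achievability

Rational points are dense in the polytope (9)–(13). By grouping channel uses, we may assume that $r$ is integral.

*Coding Scheme:* Signals are power series in a delay variable $z$, and filters are matrices over $\mathbb K=\mathbb F_q(z)$. Give $\mathbb K$ the absolute value $|f|=2^{-\operatorname{ord}_0f}$. A filter is strictly causal exactly when all its entries have absolute value less than 1. A nonzero polynomial over $\mathbb K$ cannot vanish on a nonempty open set, since such a set contains a product of infinite sets.

Call a pair of matrices $(A,B)$ *admissible* if $A$ has full column rank and $B=\Phi A$ for some strictly causal $\Phi$. Rescaling columns preserves this property. The property is also open. A matrix $\tilde A$ near $A$ has a uniformly bounded left inverse $\tilde A^-$, and $\Phi+(\tilde B-\Phi\tilde A)\tilde A^-$ serves for every sufficiently close pair $(\tilde A,\tilde B)$.

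*Code Design:* For each layer, we choose a matrix $x_\ell$ with $r(\ell)$ columns in $\mathcal K_\ell\otimes\mathbb K$. Write $[\cdot]_j$ for the rows belonging to Encoder $j$. We require, for $j=1,2$:

1. The pair $\big(G_j[x_{a_j}\ x_{b_j}]_j,\ [x_{a_j}\ x_{b_j}]_k\big)$ is admissible.
2. The pair $\big(F_j[x_{b_j}\ x_{p_j}],\ -F_k''[x_{b_j}\ x_{p_j}]\big)$ is admissible.
3. The matrix $F[x_\ell]_{\ell\in\mathcal L}$ has full column rank, and $F_j'[x_\ell]_{\ell\in\mathcal L_j}$ has nullity at most $\omega_j$.

We use Rado's theorem [23] in its deficiency form. For subspaces $\mathcal V_1,\dots,\mathcal V_m$, the largest rank of a family $v_i\in\mathcal V_i$ is
$$\min_{S\subseteq\{1,\dots,m\}}\Big\{\dim\sum_{i\in S}\mathcal V_i+m-|S|\Big\}.$$
By (10) and (11), each rank requirement in Condition 3 can be met. Condition 3 therefore holds outside the zero set of a nonzero polynomial. Conditions 1 and 2 are open, so it suffices to exhibit one choice that satisfies them.

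Fix $j$. Put $r_1=\min\{r(b_j),\dim G_j(\ker F_{kj})\}$ and $r_2=r(b_j)-r_1$. By (12) and (13), $r(p_j)+r_2\le\pi_j$. Choose constant matrices as follows.

- Choose $e_0,e_2$ with $r(p_j),r_2$ columns in $\ker G_j\cap\ker F_{kj}$, and $h$ with $r_1$ columns in $\ker F_k$, so that $F_j[e_0\ e_2\ h]$ has full column rank. This is possible by the preceding inequality and (13).
- Choose $g_1,g_2,g_3$ with $r_1,r_2,r(a_j)$ columns in $\ker F_{kj}$, $\ker F_{kj}'$ and $\mathbb F_q^{t_j}$, respectively, so that $G_j[g_1\ g_2\ g_3]$ has full column rank. This is possible by (9), since the three spaces are nested.

Set
$$x_{a_j}=g_3,\qquad x_{b_j}=[\,g_1+zh\ \ \ e_2+z^Ng_2\,],\qquad x_{p_j}=e_0 .$$

For Condition 1, divide the last $r_2$ columns of $x_{b_j}$ by $z^N$. The first matrix of the pair is then polynomial and has full column rank at $z=0$, so it has a causal left inverse. The second matrix is strictly causal. Hence the pair is admissible.

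For Condition 2, first omit the term $z^Ng_2$. The second matrix of the pair is then zero. The first has full column rank, as its leading column coefficients show. By openness, Condition 2 still holds with the term restored, for large $N$.

Now fix matrices satisfying all three conditions. Let $\Phi_j$ be a filter given by Condition 1. Let $U$ be the span of all the columns, and let $U_0$ be the span of $x_{b_j},x_{p_j}$. We claim that there is a strictly causal $\Psi_j$ such that
$$U\cap\ker F_k'\cap\ker(F_k''+\Psi_jF_j)=U_0.\tag{24}$$

Put $\mathcal N=U\cap\ker F_k'$ and $\mathcal N_0=\mathcal N\cap\ker F_j$. By Condition 2, $F_j$ is injective on $U_0$. We can therefore write $\mathcal N=U_0\oplus\mathcal N_0\oplus\mathcal N_1$. By Condition 3, $F_k''$ is injective on $\mathcal N_0$, and $\dim\mathcal N_0+\dim\mathcal N_1\le\omega_k$.

Since $F_j$ is injective on $U_0\oplus\mathcal N_1$, the map $F_k''+\Psi F_j$ can be prescribed freely there by the choice of $\Psi$. Make it zero on $U_0$, and let it embed $\mathcal N_1$ in a complement of $F_k''\mathcal N_0$. This gives (24), apart from causality.

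Consider the affine space of all $\Psi$ for which $F_k''+\Psi F_j$ vanishes on $U_0$. On this space, (24) holds outside the zero set of a nonzero polynomial. By Condition 2, its strictly causal members form a nonempty open subset. The claim follows.

*Encoding:* Rescale all columns so that they are polynomial. The message of layer $\ell$ is a vector $m_\ell$ of $r(\ell)$ polynomials of degree less than $n$. Put $X^{(j)}=\sum_{\ell\in\mathcal U_j}x_\ell m_\ell$. By Condition 1 and the definitions of $\mathcal K_{c_j},\mathcal K_{p_j}$,
$$[X^{(j)}]_k=\Phi_jG_j[X^{(j)}]_j .$$
Encoder $k$ sends
$$X_k=[X^{(k)}]_k+\Phi_j\big(Z_j-G_j[X^{(k)}]_j\big).$$
By strict causality these equations have a unique solution, which is $X=X^{(1)}+X^{(2)}$. Decoder $j$ transmits $S_j=\Psi_jY_j$.

*Decoding:* Decoder $k$ knows $S_k$, so it can subtract $\Psi_j(0,S_k)$ from the second part of $Y_k$. This leaves
$$\big(F_k'X,\ (F_k''+\Psi_jF_j)X\big).$$
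By (24), this map annihilates the layers $b_j,p_j$ and is injective on the span of the layers in $\mathcal L_k$. A left inverse over $\mathbb K$, multiplied by a fixed power $z^m$, is causal. It recovers $M_k$ without error after $n+m$ channel uses. Letting $n\to\infty$ completes the proof. ∎
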